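\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}
\title{Reciprocal sums of prime divisors \\ of exponential sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the size of $\sigma(N)/N$ when $N$ runs through an exponential sequence. Erd\H os showed that for $N=2^n-1$ the maximal order is $\log\log n$. We prove that for $N=2^n-3$ the ratio is bounded, and we find all non-degenerate binary recurrences for which it is bounded. With $f(n)=\sum_{p\mid 2^n-1}1/p$, we also determine the maximal order of $\min\{f(n),\dots,f(n+k-1)\}$ to within $O_k(1)$. Erd\H os, Kiss and Pomerance had conditionally located it within a factor of $3$. These upper bounds use the recently announced zero-free half-plane for Dedekind zeta functions. Without it, we prove that $\sigma(2^n-3)/(2^n-3)\ll(\log\log n)^{0.562}$.

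\medskip

{\noindent\bf 2020 Mathematics Subject Classification:} 11A25, 11B37, 11N36, 11R45
\end{abstract}

\section{Introduction}

The size of $\sigma(N)/N$, where $\sigma$ is the sum-of-divisors function, is a classical subject. In 1913, Gronwall \cite{Gronwall} showed that its maximal order is $e^\gamma\log\log N$, where $\gamma$ is Euler's constant. For $N=2^n-1$ this gives the bound $O(\log n)$. In 1971, Erd\H os \cite{Erdos} proved the much stronger estimate
\begin{equation}\label{erdos}
\frac{\sigma(2^n-1)}{2^n-1}\ll\log\log n\qquad(n\ge3),
\end{equation}
which is best possible. Further work on this ratio and its relatives is due to Engberg and Pollack \cite{EP}, Erd\H os, Kiss and Pomerance \cite{EKP}, Luca \cite{Luca}, Luca and Shparlinski \cite{LS}, and Pomerance \cite{Pomerance}. Such results can equally be stated for Euler's function $\phi$ or for the sum $S(N)=\sum_{p\mid N}1/p$ over primes, since
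\begin{equation}\label{equiv}
\frac{\sigma(N)}N\asymp\frac N{\phi(N)}\asymp e^{S(N)}.
\end{equation}

We deal with two problems that arise from \eqref{erdos}. The first, which as far as we know also goes back to Erd\H os, is to decide whether
\begin{equation}\label{question}
\frac{\sigma(2^n-3)}{2^n-3}\ll\log\log n.
\end{equation}
The second is to find, for each $k\ge2$, the maximal order of
\begin{equation}\label{fk}
f_k(n)=\min\{f(n),f(n+1),\dots,f(n+k-1)\},\qquad f(n)=S(2^n-1).
\end{equation}

The proof of \eqref{erdos} rests on the fact that the order of $2$ modulo any divisor of $2^n-1$ divides $n$. Nothing of this kind holds for $2^n-3$, and we know of no earlier proof of \eqref{question}, even under the generalized Riemann hypothesis (GRH). Under GRH, the primes that divide some term $2^n-3$ have positive density (see Moree and Stevenhagen \cite{MS}, and also J\"arviniemi and Ter\"av\"ainen \cite{JT}). As for \eqref{fk}, let $\log_j$ denote the $j$-fold iterated logarithm. In 1991, Erd\H os, Kiss and Pomerance \cite{EKP} proved that
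$$f_k(n)\ge\log_{k+2}n+c\log_{k+3}n$$
for infinitely many $n$, where $c$ is a negative absolute constant. Assuming the Riemann hypothesis for certain Dedekind zeta functions, they also proved that, for all large $n$,
$$f_k(n)\le3\log_{k+2}n+O(k).$$

The upper bounds in our first three theorems use the recent result that all Dedekind zeta functions have a common zero-free half-plane $\Re s>1-\delta$ (Lemma \ref{zerofree}). At present that result is available in preprint form. To our knowledge, the three theorems are new even under GRH.

\begin{theorem}\label{thmA}
The ratio $\sigma(2^n-3)/(2^n-3)$ is bounded for $n\ge2$. Equivalently, the sum of the reciprocals of the prime divisors of $2^n-3$ is bounded.
\end{theorem}

\begin{theorem}\label{thmB}
For each $k\ge2$ and all sufficiently large $x$,
$$\max_{n\le x}f_k(n)=\log_{k+2}x-\log_{k+3}x+O_k(1).$$
\end{theorem}

A non-degenerate binary recurrence is a sequence of integers $u_n=A\alpha^n-B\beta^n$, where $\alpha,\beta$ are the roots of a monic quadratic polynomial over $\Z$, $AB\alpha\beta\ne0$, and $\alpha/\beta$ is not a root of unity. At most one term is zero, and we discard it.

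\begin{theorem}\label{thmC}
For a non-degenerate binary recurrence, the ratio $\sigma(|u_n|)/|u_n|$ is bounded if and only if $\alpha/\beta$ and $A/B$ are multiplicatively independent.
\end{theorem}

The next theorem does not use the zero-free half-plane, and it already gives more than \eqref{question}. Note that $e^{-\gamma}=0.5614\ldots$.

\begin{theorem}\label{thmD}
For every $\varepsilon>0$ and all $n\ge3$,
$$\frac{\sigma(2^n-3)}{2^n-3}\ll_\varepsilon(\log\log n)^{e^{-\gamma}+\varepsilon}.$$
\end{theorem}

\section{Generalization and Reduction to a Counting Theorem}\label{secgen}

Only two properties of the rational number $2^n/3$ matter in Theorem \ref{thmA}: it is composed of a fixed set of primes, and it is not a perfect power. We therefore pass to an arbitrary difference. Let $a,b$ be coprime integers with $|ab|>1$, and put
\begin{equation}\label{setup}
N=|a-b|,\qquad R=\prod_{p\mid ab}p,\qquad h=\gcd\{\nu_p(ab):p\mid ab\},
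\end{equation}
where $\nu_p$ is the $p$-adic valuation.

\begin{theorem}\label{thmgen}
With an absolute implied constant,
$$\frac{\sigma(N)}N\ll\log\log(3R)+\frac h{\phi(h)}.$$
\end{theorem}

Theorem \ref{thmA} is the case $(a,b)=(2^n,3)$, in which $R=6$ and $h=1$. The case $(a,b)=(2^n,1)$ sharpens \eqref{erdos} to
$$\frac{\sigma(2^n-1)}{2^n-1}\ll\frac n{\phi(n)}.$$

We deduce Theorem \ref{thmgen} from a bound for the number of prime divisors of $N$ up to $x$. For a positive integer $m$, define the product over primes
$$V_m(x)=\prod_{\ell\le x,\ \ell\nmid m}\left(1-\frac1\ell\right).$$

\begin{theorem}\label{thmcount}
There is an absolute constant $c_1\ge2$ such that, for all $x\ge(\log 3R)^{c_1}$,
$$\#\{p\le x:p\mid N\}\ll V_h(x)\frac x{\log x}.$$
The implied constant is absolute.
\end{theorem}

Let us derive Theorem \ref{thmgen} from this. Put
$$H=\frac h{\phi(h)},\qquad y=\max\{(\log3R)^{c_1},e^H\}.$$
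Mertens' theorem gives $V_h(t)\ll H/\log t$. Hence
$$\sum_{p\mid N,\ p>y}\frac1p\le\int_y^\infty\#\{p\le t:p\mid N\}\frac{dt}{t^2}\ll H\int_y^\infty\frac{dt}{t(\log t)^2}=\frac H{\log y}\le1.$$
So $S(N)\le\log\log y+O(1)$. By \eqref{equiv}, $\sigma(N)/N\ll\log y$, and Theorem \ref{thmgen} follows.

\begin{remark}
Both terms in Theorem \ref{thmgen} are needed. Let $P$ be the product of the odd primes up to a large number $z$, and let $b=1$. If $P\mid N$, then $\sigma(N)/N\gg\log z$. This happens for $a=2^n$ with $n=\operatorname{lcm}\{m:m\le z\}$, where $R=2$ and $h/\phi(h)\asymp\log z$. It also happens for the integer $a\in(0,4P)$ with $a\equiv1\pmod P$ and $a\equiv2\pmod4$, where $h=1$ and $\log\log(3R)\ll\log z$.

For $N=2^n-3$, Theorem \ref{thmcount} gives $O(x/(\log x)^2)$ uniformly in $n$. If $q\equiv11\pmod{12}$ and $p=2q+1$ are primes, then $2$ and $3$ both have order $q$ modulo $p$. By the Chinese remainder theorem, a single number $2^n-3$ is divisible by all such $p\le x$. So the bound is sharp if the Hardy--Littlewood conjecture holds for these primes.
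\end{remark}

The idea behind Theorem \ref{thmcount} is as follows. If $p\mid N$, then $a/b$ is an $\ell$-th power modulo $p$ for every prime $\ell$. For odd $\ell\nmid h$ this fails for a proportion $1/\ell$ of all primes, so we have a sieve of dimension one. The fields that describe the sieve have discriminants bounded in terms of $R$ and $\ell$, however large $a$ and $b$ may be. These Kummer fields are the ones used by Hooley \cite{Hooley} for Artin's conjecture, and the closest earlier result is the conditional upper bound of \cite{EKP}. Sieving by conditions on Frobenius elements is a known technique; see Kowalski \cite{Kowalski}.

{\it Throughout, the letters $p$, $q$ and $\ell$ denote primes. The constants $c_1,c_2,\dots$ are positive and absolute, and so are implied constants unless a dependence is indicated. We write $\zeta_d$ for a primitive $d$-th root of unity, $n_L$ and $D_L$ for the degree and the absolute discriminant of a number field $L$, and $\Aff(\ell)$ for the group of the $\ell(\ell-1)$ permutations $j\mapsto cj+i$ of $\Z/\ell\Z$.}

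Section \ref{secpre} collects the tools. Theorem \ref{thmcount} is proved in Section \ref{seccount}. Section \ref{secB} gives the upper and the lower bound of Theorem \ref{thmB}, and Section \ref{secC} treats the two cases of Theorem \ref{thmC}. Theorem \ref{thmD} is proved in Section \ref{secD}.

\section{Preliminary Lemmas}\label{secpre}

If $L/\Q$ is Galois and is unramified at all primes not dividing the positive integer $M$, then (see \cite[Proposition 6]{Serre})
\begin{equation}\label{disc}
\log D_L\le n_L\log(Mn_L).
\end{equation}

\begin{lemma}[\cite{CT}, \cite{Liu}]\label{zerofree}
There is an absolute constant $\delta\in(0,1/2]$ such that the Dedekind zeta function of every number field has no zeros in the half-plane $\Re s>1-\delta$.
\end{lemma}

Cureton and Thorner \cite[Theorem 1.1]{CT} give $\delta=1/32$, with a formal verification, and Liu \cite{Liu} gives a value slightly larger than $1/8$. This extends the zero-free half-plane for Dirichlet $L$-functions in \cite{OpenAI}. The value of $\delta$ is irrelevant to us. We use Lemma \ref{zerofree} only through the following crude form of the Chebotarev density theorem; see also Frei, Sofos and Widmer \cite{FSW}.

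\begin{lemma}\label{cheb}
Let $L$ and $M$ be as in \eqref{disc}, and let $\mathcal C$ be a union of conjugacy classes of $\Gal(L/\Q)$. For $x\ge2$, the number of unramified primes $p\le x$ with Frobenius class in $\mathcal C$ is
$$\frac{|\mathcal C|}{n_L}\Li(x)+O\left(n_L^2x^{1-\delta}\log(Mn_Lx)\right).$$
\end{lemma}

\begin{proof}
First let $\mathcal C$ be a single class. By Lemma \ref{zerofree} and the functional equation, the nontrivial zeros $\rho$ of the zeta function of $L$ satisfy $\delta\le\Re\rho\le1-\delta$. By \cite[Lemma 5.4]{LO}, there are $O(\log D_L+n_L\log(|t|+2))$ of them with $|\Im\rho-t|\le1$. Hence
$$\sum_{|\Im\rho|<x}\frac{|x^\rho|+1}{|\rho|}\ll x^{1-\delta}(\log x)(\log D_L+n_L\log x).$$
By the explicit formula of Lagarias and Odlyzko \cite[Theorem 7.1]{LO}, truncated at height $x$, the same bound holds for $\psi_{\mathcal C}(x)-|\mathcal C|x/n_L$, where $\psi_{\mathcal C}$ is the Chebyshev function of $\mathcal C$. Proper prime powers contribute $O(x^{1/2})$ to $\psi_{\mathcal C}(x)$. Partial summation and \eqref{disc} now give the assertion with the error term $O(n_Lx^{1-\delta}\log(Mn_Lx))$. In general, we sum over at most $n_L$ classes.
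\end{proof}

\begin{lemma}\label{kummer}
Let $K$ be a number field, $w\in K^\times$, and $d$ an odd squarefree integer. Suppose that, for each $\ell\mid d$, we have $\zeta_\ell\notin K$ and $w$ is not an $\ell$-th power in $K$. If $E/K$ is an abelian extension containing $\zeta_d$, then $[E(w^{1/d}):E]=d$.
\end{lemma}

\begin{proof}
Let $\ell\mid d$. The polynomial $X^\ell-w$ is irreducible over $K$. If it had a root $\theta\in E$, then $K(\theta)/K$ would be normal of degree $\ell$ and would contain $\zeta_\ell$. Since $[K(\zeta_\ell):K]$ divides $\ell-1$, this would force $\zeta_\ell\in K$. So $[E(w^{1/\ell}):E]=\ell$. These degrees are pairwise coprime, and the lemma follows.
\end{proof}

We also need the fundamental lemma of the sieve.

\begin{lemma}[{see \cite[Chapter 6]{IK}}]\label{fund}
Let $z\ge2$, $u\ge2$ and $X>0$. Let $\cA$ be a finite set with a subset $\cA_\ell$ for each $\ell\le z$. Let $g$ be multiplicative with $0\le g(\ell)\le\min\{1/2,1/(\ell-1)\}$. For a product $d$ of distinct primes $\ell\le z$, write the number of elements of $\cA$ lying in $\cA_\ell$ for all $\ell\mid d$ as $g(d)X+r_d$. Then the number of elements of $\cA$ lying in no $\cA_\ell$ is
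$$\left(1+O(e^{-u})\right)X\prod_{\ell\le z}(1-g(\ell))+O\bigg(\sum_{d\le z^u}|r_d|\bigg).$$
\end{lemma}

\section{Proof of Theorem \ref{thmcount}}\label{seccount}

We state the sieve in a form that will also serve for Theorem \ref{thmC}. Put $c_1=40/\delta$.

\begin{lemma}\label{sieve}
Let $R\ge2$ and $h\ge1$ be any integers. For each $\ell\nmid2h$, let $F_\ell\in\Q[X]$ be a separable polynomial of degree $\ell$ with splitting field $K_\ell$. Suppose that

(i) the Galois group of $F_\ell$ acts on its roots as $\Aff(\ell)$;

(ii) $K_\ell$ is unramified at all primes not dividing $\ell R$;

(iii) for each squarefree $d$ coprime to $2h$, the compositum $K_d$ of the fields $K_\ell$ with $\ell\mid d$ has degree $d\phi(d)$.

Let $\mathcal P$ be the set of primes $p$ such that $F_\ell$ has a root in $\Q_p$ for every $\ell\nmid2hp$. Then, for $x\ge(\log3R)^{c_1}$,
$$\#\{p\le x:p\in\mathcal P\}\ll V_h(x)\frac x{\log x}.$$
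\end{lemma}

\begin{proof}
Let $z=x^{\delta/20}$, so that $z\ge(\log3R)^2>2$. Let $\cA$ be the set of primes $p\nmid R$ with $z<p\le x$. It contains all but $O(z)$ of the primes up to $x$. For $\ell\le z$ with $\ell\nmid2h$, let
$$\cA_\ell=\{p\in\cA:F_\ell\text{ has no root in }\Q_p\},\qquad g(\ell)=\frac1\ell.$$
For $\ell\mid2h$, let $\cA_\ell=\emptyset$ and $g(\ell)=0$. No prime of $\mathcal P$ lies in any $\cA_\ell$.

Let $\ell\le z$ and $\ell\nmid2h$. By (ii), each $p\in\cA$ is unramified in $K_\ell$. So $p\in\cA_\ell$ if and only if a Frobenius element at $p$ fixes no root of $F_\ell$. The elements of $\Aff(\ell)$ without a fixed point are the $\ell-1$ nontrivial translations, which form a proportion $1/\ell$ of the group.

Now let $d\le z^2$ be a product of distinct primes $\ell$ of this kind. By (i) and (iii),
$$\Gal(K_d/\Q)=\prod_{\ell\mid d}\Aff(\ell).$$
The condition that $p\in\cA_\ell$ for all $\ell\mid d$ therefore corresponds to a proportion $1/d$ of this group. The field $K_d$ has degree at most $z^4$ and is unramified outside $dR$. With $X=\Li(x)$, Lemma \ref{cheb} gives
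$$r_d\ll z^8x^{1-\delta}\log(Rx)+z\ll z^9x^{1-\delta}\log x.$$
If $\gcd(d,2h)>1$, then $r_d=0$. By Lemma \ref{fund} with $u=2$,
$$\#\{p\le x:p\in\mathcal P\}\ll V_{2h}(z)\Li(x)+z^{11}x^{1-\delta}\log x.$$
Since $\log z\asymp\log x$, Mertens' theorem gives $V_{2h}(z)\ll V_h(x)$. The last term equals $x^{1-9\delta/20}\log x$, which is acceptable because $V_h(x)\gg1/\log x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcount}]
Let $R$ and $h$ be as in \eqref{setup}, and put $w=a/b$ and $F_\ell=X^\ell-w$. For $\ell\nmid2h$, the number $w$ is not an $\ell$-th power in $\Q$. By Lemma \ref{kummer}, the field $K_d=\Q(\zeta_d,w^{1/d})$ has degree $d\phi(d)$ for each squarefree $d$ coprime to $2h$. This is (iii). The Galois group of $F_\ell$ permutes the roots $\zeta_\ell^jw^{1/\ell}$ by affine maps of $j$, so the case $d=\ell$ gives (i). Condition (ii) holds because $w$ is a unit at every prime not dividing $R$.

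If $p\mid N$, then $p\nmid ab$ and $w\equiv1\pmod p$. For $\ell\ne p$, the number $1$ is a simple root of $F_\ell$ modulo $p$, and it lifts to a root in $\Q_p$ by Hensel's lemma. Thus every prime divisor of $N$ lies in $\mathcal P$, and Lemma \ref{sieve} gives the result.
\end{proof}

By Section \ref{secgen}, Theorems \ref{thmgen} and \ref{thmA} are now proved as well.

\section{Proof of Theorem \ref{thmB}}\label{secB}

In this section $k\ge2$ is fixed and $x$ is large.

\subsection{The upper bound}

We first bound $f(n)$ by a weighted sum over the prime divisors of $n$.

\begin{lemma}\label{weighted}
There is an absolute constant $C\ge1$ such that, with $W_n(t)=\min\{1,CV_n(t)\}$,
$$f(n)\le C+\sum_{\ell\mid n}\frac{W_n(\ell)}\ell\qquad(n\ge1).$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{thmcount} to $(a,b)=(2^n,1)$, so that $R=2$ and $h=n$. If $C$ is large enough, this and the trivial bound give
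$$\#\{p\le t:p\mid2^n-1\}\le W_n(t)\pi(t)\qquad(t\ge2).$$
(For bounded $t$ we have $V_n(t)\gg1$, and so $W_n(t)=1$.) Since $W_n$ is non-increasing,
$$f(n)\le\int_2^\infty W_n(t)\pi(t)\frac{dt}{t^2}=\sum_\ell\int_\ell^\infty W_n(t)\frac{dt}{t^2}\le\sum_\ell\frac{W_n(\ell)}\ell.$$
For $\ell\nmid n$ we have
$$\frac{V_n(\ell)}\ell\le\frac{V_n(\ell-1)}\ell=V_n(\ell-1)-V_n(\ell).$$
These differences telescope, so the primes $\ell\nmid n$ contribute at most $C$.
\end{proof}

Let $n\le x$, and let $n_1,\dots,n_k$ be the integers $n,\dots,n+k-1$ in an order to be chosen. Put
$$a_i(y)=\sum_{\substack{k<\ell\le y\\ \ell\mid n_i}}\frac1\ell,\qquad b_i(y)=\sum_{\substack{k<\ell\le y\\ \ell\mid n_i}}\frac{W_{n_i}(\ell)}\ell.$$
Then $b_i\le a_i$, and both functions have jumps smaller than $1$. A prime $\ell>k$ divides at most one $n_i$, so $V_{n_i}(y)\le e^{-a_j(y)}$ for $j\ne i$. Therefore
\begin{equation}\label{key}
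b_i(y')-b_i(y)\le Ce^{-a_j(y)}a_i(y')\qquad(y\le y',\ j\ne i).
\end{equation}

Let $T=\min_ib_i(\infty)-2k$. By Lemma \ref{weighted},
\begin{equation}\label{fkT}
f_k(n)\le T+O_k(1).
\end{equation}
We may thus assume that $T$ is large in terms of $k$. We choose the order of the $n_i$ and numbers $y_1,\dots,y_k$ successively. At step $j$, let $y_j$ be the least $y$ such that $b_i(y)\ge T+2j$ for one of the integers $n_i$ not yet chosen, and relabel that integer as $n_j$. Put $A_j=a_j(y_j)$, so that $A_j\ge T$.

For $j\ge2$, the minimality of $y_{j-1}$ gives $b_j(y_{j-1})<T+2j-1$. Hence $y_j>y_{j-1}$ and $b_j(y_j)-b_j(y_{j-1})\ge1$. By \eqref{key},
\begin{equation}\label{tower}
A_j\ge C^{-1}e^{A_{j-1}}\qquad(2\le j\le k).
\end{equation}
At the first step we can gain a factor $T$:
\begin{equation}\label{gain}
A_2\ge\frac{Te^T}{2C}.
\end{equation}
To see this, we distinguish two cases.

{\bf Case 1:} $A_1\ge2T$. Then \eqref{gain} follows from \eqref{tower}.

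{\bf Case 2:} $A_1<2T$. Let $y$ be the least number with $a_2(y)\ge T/2$. Then $y\le y_2$ and $b_2(y)\le T/2+1$. We claim that $a_1(y)\ge T$. This is clear if $y\ge y_1$. If $y<y_1$, then \eqref{key} gives
$$b_1(y_1)-b_1(y)\le2CTe^{-T/2}\le1,$$
and so $a_1(y)\ge b_1(y)\ge T$. This proves the claim. Another application of \eqref{key} gives
$$\frac T2\le b_2(y_2)-b_2(y)\le Ce^{-T}A_2,$$
which is \eqref{gain}.

By \eqref{gain} and \eqref{tower}, we have $\log A_2\ge T+\log T-O(1)$ and $\log A_j\ge A_{j-1}/2$. Induction on $j$ yields
$$\log_{k-1}A_k\ge T+\log T-O_k(1).$$
On the other hand, $A_k\le S(n_k)\le\log_3x+O(1)$ by Gronwall's theorem and \eqref{equiv}. Hence
$$T+\log T\le\log_{k+2}x+O_k(1).$$
Either $T\le\frac12\log_{k+2}x$ or $\log T\ge\log_{k+3}x-\log2$. In both cases,
$$T\le\log_{k+2}x-\log_{k+3}x+O_k(1).$$
Together with \eqref{fkT}, this is the required upper bound.

\subsection{The lower bound}

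Here we make the constant $c$ of \cite{EKP} explicit. Lemma \ref{zerofree} is not needed.

\begin{lemma}\label{rough}
There are constants $c_2$ and $c_3$ with the following property. If $Y\ge2$ and $t\ge Y^{c_3}$, then there are at least $c_2t/(\log t\log Y)$ primes $p\le t$ such that $p\equiv7\pmod8$ and $(p-1)/2$ has no prime factor up to $Y$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{fund} to the primes $p\le t$ with $p\equiv7\pmod8$, taking $z=Y$ and $X=\Li(t)/4$. Let $\cA_\ell$ be given by $\ell\mid(p-1)/2$, so that $g(2)=0$ and $g(\ell)=1/(\ell-1)$ for odd $\ell$. If $u$ is a large absolute constant, the main term is $\gg t/(\log t\log Y)$. For $t\ge Y^{3u}$, the remainder is $O(t/(\log t)^3)$ by the Bombieri--Vinogradov theorem. It suffices to take $c_3$ large enough.
\end{proof}

For large $T$, define
$$t_1=T,\qquad t_j=\frac{2T}{c_2}e^{t_{j-1}}\quad(2\le j\le k),$$
and put $Y_0=1$ and $Y_j=\exp(e^{t_j})$. We fix $T$ by the condition $2Y_k=\log x$. The integers
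$$Q_j=\prod_{Y_{j-1}<\ell\le Y_j}\ell^{\lfloor\log Y_j/\log\ell\rfloor}\qquad(1\le j\le k)$$
are pairwise coprime, and their product is at most $e^{2Y_k}=x$ by Chebyshev's estimate. So there is a positive integer $n\le x$ with $Q_j\mid n+j-1$ for every $j$.

Each odd prime $p\le Y_1$ has $p-1\mid Q_1$. Hence $f(n)\ge T-O(1)$.

Let $j\ge2$, and let $p\le Y_j$ be a prime as in Lemma \ref{rough} with $Y=Y_{j-1}$. Then $(p-1)/2$ divides $Q_j$, and $2$ is a square modulo $p$. So $p\mid2^{n+j-1}-1$. By partial summation,
$$f(n+j-1)\ge\frac{c_2}{\log Y_{j-1}}\int_{Y_{j-1}^{c_3}}^{Y_j}\frac{dt}{t\log t}=c_2e^{-t_{j-1}}(t_j-t_{j-1}-\log c_3)\ge T.$$
Thus $f_k(n)\ge T-O(1)$.

It remains to compute $T$. We have $t_k=\log_3x+O(1)$ and $\log t_2=T+\log T+O(1)$, while $t_{j-1}\le\log t_j\le2t_{j-1}$ for $j\ge3$. Therefore
$$T+\log T=\log_{k-1}t_k+O_k(1)=\log_{k+2}x+O_k(1),$$
that is, $T=\log_{k+2}x-\log_{k+3}x+O_k(1)$. Theorem \ref{thmB} is proved. \qed

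\section{Proof of Theorem \ref{thmC}}\label{secC}

In this section, implied constants may depend on the recurrence. Let $K=\Q(\alpha)$. This field contains $\beta$, $A$ and $B$. Put
$$\lambda=\frac\alpha\beta,\qquad\eta=\frac BA,\qquad w_n=\frac{\lambda^n}\eta,$$
so that $u_n=B\beta^n(w_n-1)$. Fix a positive multiple $R$ of $6D_K$ such that $\alpha,\beta,A,B$ lie in the unit group $U$ of $\mathcal O_K[1/R]$. For $p\nmid R$ and any prime $\fp$ of $K$ above $p$,
\begin{equation}\label{divides}
p\mid u_n\quad\Longleftrightarrow\quad w_n\equiv1\pmod{\fp}.
\end{equation}

\subsection{The independent case}

The quotient of $U$ by its torsion subgroup is free of finite rank. Fix a basis. The coordinate vectors of $\lambda$ and $\eta$ are linearly independent, so they have a nonzero $2\times2$ minor $\Delta$. Put $h=R|\Delta|$. For $\ell\nmid h$ the two vectors remain independent modulo $\ell$. An $\ell$-th root of $w_n$ in $K$ would lie in $U$, so no $w_n$ is an $\ell$-th power in $K$.

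Fix $n$ and write $w=w_n$. We construct polynomials $F_\ell$ as in Lemma \ref{sieve} for which $\mathcal P$ contains every prime $p\nmid R$ dividing $u_n$.

{\bf Case 1:} $K=\Q$. We take $F_\ell=X^\ell-w$ and argue as in the proof of Theorem \ref{thmcount}.

{\bf Case 2:} $K$ is quadratic. The nontrivial automorphism of $K$ exchanges $\alpha$ with $\beta$ and $A$ with $-B$, so it sends $w$ to $w^{-1}$. Let $P_\ell\in\Z[X]$ be the Dickson polynomial, defined by $P_\ell(Y+Y^{-1})=Y^\ell+Y^{-\ell}$, and put
$$F_\ell=P_\ell(X)-(w+w^{-1})\in\Q[X].$$
If $\theta^\ell=w$, the roots of $F_\ell$ are
$$x_j=\zeta_\ell^j\theta+\zeta_\ell^{-j}\theta^{-1}\qquad(j\in\Z/\ell\Z).$$
They are distinct, since $w$ is not a root of unity. Condition (ii) holds because $K_\ell\subseteq K(\zeta_\ell,\theta)$.

An automorphism of $\overline\Q$ sends $\zeta_\ell$ to some $\zeta_\ell^c$ and $\theta$ to some $\zeta_\ell^i\theta^{\pm1}$. It then sends $x_j$ to $x_{\pm(cj+i)}$. So the Galois group of $F_\ell$ is contained in $\Aff(\ell)$.

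Let $d$ be squarefree and coprime to $h$. Since $\gcd(d,6D_K)=1$, we have $[K(\zeta_d):K]=\phi(d)$. By Lemma \ref{kummer}, the group $\Gal(K(\zeta_d,w^{1/d})/K)$ has order $d\phi(d)$. For each $\ell\mid d$, it permutes the $x_j$ in the same way as the numbers $\zeta_\ell^j\theta$. Hence it acts faithfully on the roots of $\prod_{\ell\mid d}F_\ell$, and so $[K_d:\Q]\ge d\phi(d)$. Together with the previous paragraph, this gives (i) and (iii).

If $p\nmid R$ divides $u_n$, then $w+w^{-1}\equiv2\pmod p$ by \eqref{divides}. Since $P_\ell(2)=2$ and $P_\ell'(2)=\ell^2$, Hensel's lemma gives a root of $F_\ell$ in $\Q_p$ for $\ell\ne p$. Thus $p\in\mathcal P$.

In both cases $R$ and $h$ do not depend on $n$. By Lemma \ref{sieve},
$$\#\{p\le x:p\mid u_n\}\ll\frac x{(\log x)^2}\qquad(x\ge2)$$
uniformly in $n$. Partial summation gives $S(|u_n|)\ll1$, and $\sigma(|u_n|)/|u_n|$ is bounded by \eqref{equiv}.

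\subsection{The dependent case}

Since $\lambda$ is not a root of unity, we have $\eta^r=\lambda^s$ for some integers $r\ge1$ and $s$. Thus
\begin{equation}\label{relation}
w_n^r=\lambda^{rn-s}.
\end{equation}
Choose $n_0$ such that $w=w_{n_0}$ is not a root of unity. Let $\mathcal M$ be the set of primes $\fp\nmid rR$ of $K$ modulo which the order of $w$ is coprime to $r$. We first show that
\begin{equation}\label{diverge}
\sum_{\fp\in\mathcal M}\frac1{\mathrm N\fp}=\infty.
\end{equation}

By Schinzel's primitive divisor theorem \cite{Schinzel}, every sufficiently large integer is the order of $w$ modulo some prime of $K$. Taking a large prime as this order, we obtain a prime $\fp_0\in\mathcal M$. Let $m$ be a power of $r$ with $\nu_\ell(m)>\nu_\ell(\mathrm N\fp_0-1)$ for all $\ell\mid r$. Then $w$ is an $m$-th power modulo $\fp_0$.

Let $L$ be the splitting field of $X^m-w$ over $K$, and let $\fp\nmid rR$ have the same Frobenius class in $L/K$ as $\fp_0$. Then $w$ is an $m$-th power modulo $\fp$. Also $\mathrm N\fp\equiv\mathrm N\fp_0\pmod m$, because $\zeta_m\in L$. So $\nu_\ell(\mathrm N\fp-1)<\nu_\ell(m)$ for all $\ell\mid r$, and hence $\fp\in\mathcal M$. The Chebotarev density theorem now gives \eqref{diverge}.

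Take finitely many primes $\fp\in\mathcal M$. Write $\prod_\fp(\mathrm N\fp-1)=Q'Q''$, where $Q'$ is composed of primes dividing $r$ and $\gcd(Q'',r)=1$. There are infinitely many positive integers $n$ with
$$n\equiv n_0\pmod{Q'},\qquad rn\equiv s\pmod{Q''}.$$
For such $n$ and each chosen $\fp$, consider the $\ell$-primary component of $w_n$ in $(\mathcal O_K/\fp)^\times$. If $\ell\mid r$, it equals that of $w$, which is trivial. If $\ell\nmid r$, it is trivial by \eqref{relation}. So $w_n\equiv1\pmod\fp$.

At most two primes of $K$ lie above each rational prime. Hence \eqref{divides} gives $S(|u_n|)\ge\frac12\sum_\fp1/\mathrm N\fp$, which can be made arbitrarily large by \eqref{diverge}. Theorem \ref{thmC} is proved. \qed

\section{Proof of Theorem \ref{thmD}}\label{secD}

Lemmas \ref{zerofree} and \ref{cheb} are not used in this section. Let $w=2^n/3$. All estimates are uniform in $n$. For squarefree $d$ and $m\mid d$, let
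$$L_{d,m}=\Q(\zeta_d,w^{1/m}),$$
and let $\pi_{d,m}(x)$ be the number of primes $p\le x$ that split completely in $L_{d,m}$. A prime $p\nmid6d$ does so if and only if $p\equiv1\pmod d$ and $w$ is an $m$-th power modulo $p$.

The field $\Q(\sqrt w)$ is $\Q(\sqrt3)$ or $\Q(\sqrt6)$. It is ramified at $2$, so it is not contained in $\Q(\zeta_d)$. Together with Lemma \ref{kummer}, applied to the odd part of $m$, this gives $[L_{d,m}:\Q]=m\phi(d)$.

We use the following case of a theorem of Thorner and Zaman.

\begin{lemma}[{\cite[Theorem 1.4]{TZ}}]\label{tz}
Let $L\ne\Q$ be Galois over $\Q$, and let $K$ be a subfield with $L/K$ abelian. Let $\mathcal Q$ be the largest norm of the conductor of a character of $\Gal(L/K)$, and put $\Lambda=\log(D_K\mathcal Qn_K^{n_K})$. If $\log x\ge c_4\Lambda$, then the number of primes $p\le x$ that split completely in $L$ is
$$\frac{\Li(x)-\Li(x^{\beta_1})}{n_L}\left(1+O\left(e^{-c_5(\log x)/\Lambda}+e^{-\sqrt{c_5(\log x)/n_K}}\right)\right).$$
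Here $\beta_1$ is the possible exceptional zero of the zeta function of $L$, which is real and simple. The term $\Li(x^{\beta_1})$ is omitted if there is no such zero.
\end{lemma}

For large $x$, put
$$y=\frac13\log_2x,\qquad z=\frac{\log x}{(\log_2x)^2}.$$

\begin{lemma}\label{classical}
Let $u\ge2$ be fixed, and let $x$ be large.

(a) For $\ell\le z$, we have $\pi_{\ell,\ell}(x)\ll\Li(x)/\ell^2$.

(b) For $d\le(\log x)^u$ and $m\le(\log x)^{1/2}$, we have
$$\pi_{d,m}(x)=\frac{\Li(x)}{m\phi(d)}+O_u\left(xe^{-(\log x)^{1/5}}\right).$$
\end{lemma}

\begin{proof}
If $L_{d,m}=\Q$, we use the prime number theorem. Otherwise we apply Lemma \ref{tz} with $K=\Q(w^{1/m})$ and $L=K(\zeta_d)=L_{d,m}$. Then $n_K=m$. The conductors of the characters divide $d\mathcal O_K$, so $\mathcal Q\le d^m$. By \eqref{disc},
$$D_K^{1/m}\le D_L^{1/n_L}\le6d^3.$$
Hence $\Lambda\ll m\log(6d)$.

In (a) we have $\Lambda\ll\log x/\log_2x$, and the bound follows at once.

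In (b) we have $\Lambda\ll_u(\log x)^{1/2}\log_2x$, so the $O$-term of Lemma \ref{tz} is acceptable. Suppose that $\beta_1$ exists. By Stark \cite[Theorem 3]{Stark}, a simple real zero of the zeta function of a Galois extension of $\Q$ is a zero of the zeta function of a subfield of degree at most $2$. Since $L$ is unramified outside $6d$, it follows that $\beta_1$ is a zero of a quadratic Dirichlet $L$-function of conductor at most $24d$. Siegel's theorem gives $1-\beta_1\gg_u(\log x)^{-1/2}$. So the term $\Li(x^{\beta_1})$ is acceptable as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\cA$ be the set of primes in $(z,x]$. For $\ell\le y$, let
$$\cA_\ell=\{p\in\cA:p\equiv1\ (\mathrm{mod}\ \ell),\ w\text{ is not an $\ell$-th power modulo }p\},\qquad g(\ell)=\frac1\ell.$$
For $y<\ell\le z$, let
$$\cA_\ell=\{p\in\cA:p\equiv1\ (\mathrm{mod}\ \ell)\},\qquad g(\ell)=\frac1{\ell-1}.$$

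Suppose that $p\in\cA$ divides $2^n-3$. Then $w\equiv1\pmod p$, so $p\notin\cA_\ell$ for $\ell\le y$. If $p\in\cA_\ell$ with $\ell>y$, then $p$ splits completely in $L_{\ell,\ell}$. By Lemma \ref{classical}(a), the number of prime divisors of $2^n-3$ that lie in some $\cA_\ell$ is therefore
\begin{equation}\label{exceptional}
\ll\Li(x)\sum_{\ell>y}\frac1{\ell^2}\ll\frac{\Li(x)}{y\log y}=o\left(\frac{\Li(x)}{\log_2x}\right).
\end{equation}

We now count the primes of $\cA$ that lie in no $\cA_\ell$. Fix $u\ge2$. Let $d\le z^u$ be a product of distinct primes up to $z$, and let $d'$ be the product of its prime factors up to $y$. Then $d'\le4^y\le(\log x)^{1/2}$. By inclusion--exclusion and Lemma \ref{classical}(b), the number of $p\in\cA$ lying in $\cA_\ell$ for all $\ell\mid d$ is
$$\sum_{m\mid d'}\mu(m)\bigl(\pi_{d,m}(x)+O(z)\bigr)=g(d)\Li(x)+O_u\left(xe^{-(\log x)^{1/6}}\right).$$
By Mertens' theorem,
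$$\prod_{\ell\le z}(1-g(\ell))\sim\frac{e^{-\gamma}}{\log z}\sim\frac{e^{-\gamma}}{\log_2x}.$$
So Lemma \ref{fund} shows that the number of primes of $\cA$ in no $\cA_\ell$ is
$$\left(e^{-\gamma}+O(e^{-u})+o(1)\right)\frac{\Li(x)}{\log_2x}.$$

Take $u$ large in terms of $\varepsilon$, and add \eqref{exceptional} and the primes up to $z$. We obtain
$$\#\{p\le x:p\mid2^n-3\}\le(e^{-\gamma}+\varepsilon)\frac x{\log x\log_2x}$$
for all $n\ge3$ and all $x\ge x_0(\varepsilon)$. By partial summation,
$$\sum_{p\mid2^n-3,\ p\le n}\frac1p\le(e^{-\gamma}+\varepsilon)\log_3n+O_\varepsilon(1).$$
Since $2^n-3$ has fewer than $n$ prime divisors, those exceeding $n$ contribute less than $1$ to $S(2^n-3)$. The theorem now follows from \eqref{equiv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} Cureton and Thorner, preprint on the quasi-Riemann hypothesis for Dedekind zeta functions, version 2, 2026.

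\bibitem{EP} Z. Engberg and P. Pollack, The reciprocal sum of divisors of Mersenne numbers, Acta Arith. 197 (2021), 421--440.

\bibitem{Erdos} P. Erd\H os, On the sum $\sum_{d\mid2^n-1}d^{-1}$, Israel J. Math. 9 (1971), 43--48.

\bibitem{EKP} P. Erd\H os, P. Kiss and C. Pomerance, On prime divisors of Mersenne numbers, Acta Arith. 57 (1991), 267--281.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields, arXiv:2610.18491.

\bibitem{Gronwall} T. H. Gronwall, Some asymptotic expressions in the theory of numbers, Trans. Amer. Math. Soc. 14 (1913), 113--122.

\bibitem{Hooley} C. Hooley, On Artin's conjecture, J. Reine Angew. Math. 225 (1967), 209--220.

\bibitem{IK} H. Iwaniec and E. Kowalski, Analytic Number Theory, Amer. Math. Soc., Providence, 2004.

\bibitem{JT} O. J\"arviniemi and J. Ter\"av\"ainen, Composite values of shifted exponentials, arXiv:2010.01789.

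\bibitem{Kowalski} E. Kowalski, The Large Sieve and its Applications, Cambridge Univ. Press, 2008.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, Effective versions of the Chebotarev density theorem, in: Algebraic Number Fields, Academic Press, London, 1977, 409--464.

\bibitem{Liu} B. Liu, Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis, arXiv:2610.26835.

\bibitem{Luca} F. Luca, On the sum of divisors of the Mersenne numbers, Math. Slovaca 53 (2003), 457--466.

\bibitem{LS} F. Luca and I. E. Shparlinski, Arithmetic functions with linear recurrence sequences, J. Number Theory 125 (2007), 459--472.

\bibitem{MS} P. Moree and P. Stevenhagen, A two-variable Artin conjecture, J. Number Theory 85 (2000), 291--304.

\bibitem{OpenAI} OpenAI, The Quasi-Riemann Hypothesis: A zero-free half-plane $\Re s>7/8$, preprint, 2026, github.com/openai/math.

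\bibitem{Pomerance} C. Pomerance, On primitive divisors of Mersenne numbers, Acta Arith. 46 (1986), 355--367.

\bibitem{Schinzel} A. Schinzel, Primitive divisors of the expression $A^n-B^n$ in algebraic number fields, J. Reine Angew. Math. 268/269 (1974), 27--33.

\bibitem{Serre} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{Stark} H. M. Stark, Some effective cases of the Brauer--Siegel theorem, Invent. Math. 23 (1974), 135--152.

\bibitem{TZ} J. Thorner and A. Zaman, A unified and improved Chebotarev density theorem, Algebra Number Theory 13 (2019), 1039--1068.

\end{thebibliography}

\end{document}
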